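\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On the Brauer-Severi surfaces of the twists of a smooth plane curve}
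\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every twist of a smooth plane curve $C$ of degree at least $4$ over a field $k$ lies in a Brauer-Severi surface, which is trivial exactly when the twist has a non-singular plane model over $k$. We study which surfaces occur. If $k$ is infinite and finitely generated, of any characteristic, we prove that all the twists of $C$ are plane if and only if the automorphism group of $C$ lifts Galois-equivariantly to $\GL_3$; otherwise infinitely many surfaces occur. We list the groups that do not lift, and we show that the analogous criterion fails for surfaces in $\PP^3$. If the automorphism group has no Heisenberg subgroup, we determine the Brauer-Severi surfaces that occur over an arbitrary field. Finally, over a global field we determine them by a Hasse principle, for every curve except those with automorphism group $A_6$ over a field of characteristic $0$ or $5$ without primitive cube roots of unity.
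\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PP^2_k$ be a smooth curve of degree $d\geq4$ over a field $k$ with separable closure $\kb$. Its automorphism group $G=\Aut(\overline C)$ is a finite Galois-stable subgroup of $\PGL_3(\kb)$, and $\HH^1(k,G)$ classifies its twists. Twisting the plane together with the curve gives a map
$$\Sigma:\HH^1(k,G)\longrightarrow \HH^1(k,\PGL_3(\kb))\subseteq\Br(k)[3].$$
Badr, Bars and Lorenzo Garc\'ia \cite[Theorem 3.1]{BBL} proved that the kernel of $\Sigma$ consists of the twists with a non-singular plane model over $k$. They showed that $\Sigma$ is trivial when $3\nmid d$, when $\Br(k)[3]=0$, and when $G$ is generated by a diagonal matrix. They also found sextics for which $\Sigma$ is not trivial. Further examples are in \cite{BBL2}, and the results were extended to hypersurfaces in \cite{BB}.

Two questions remain. For which curves is $\Sigma$ trivial? And what is its image?

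We show that $G$ is of exactly one of three types. Either it is \emph{linear}, meaning that it lifts Galois-equivariantly to $\GL_3(\kb)$, and then $\im\Sigma=0$. Or it belongs to one of two explicit families attached to a cubic field $E/k$, and then $\im\Sigma=\Br(E/k)$. Or it contains a conjugate of the Heisenberg group $\langle\diag(1,\zeta_3,\zeta_3^2),[Y:Z:X]\rangle$. This is Theorem \ref{types}, which holds over any field.

Our main result, Theorem \ref{criterion}, answers the first question for every smooth plane curve over every infinite finitely generated field:
$$\text{all twists of $C$ are plane}\iff\im\Sigma\text{ is finite}\iff G\text{ is linear}.$$
Theorem \ref{hasse} answers the second one over global fields:
$$\im\Sigma=\{b\in\Br(k)[3]:\ b_v=0\text{ for all }v\notin S\},$$
where $S$ is the set of places $v$ such that $C$ has a non-plane twist over $k_v$. We do not prove this last formula in one case, namely when $G\cong A_6$, the characteristic is $0$ or $5$, and $\zeta_3\notin k$. The main result does cover that case.

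The closest earlier result is due to Duncan and Reichstein \cite[Proposition 9.1]{DR}: a finite subgroup of $\PGL_n$ lifts to $\GL_n$ if and only if its torsors over \emph{all extensions} of $k$ give trivial Brauer-Severi varieties. It does not produce twists over $k$ itself, and over a fixed number field the statement is false for $n=4$, see Proposition \ref{surface}. Bresciani \cite{Bre} and Bresciani and Yang \cite{BY} study the existence of one plane model over the field of moduli, and Saltman \cite{Sa} studies the cubic curves in a given Brauer-Severi surface. For solvable $G$ over a number field, Demeio's theorem on homogeneous spaces \cite{De} reduces our second question to the computation of a Brauer-Manin obstruction. We do not use it.

\subsection{Outline}
Section \ref{secfield} establishes the three types and computes $\im\Sigma$ for the first two. Section \ref{secheis} reduces the third type to two kinds of solvable groups, apart from the Valentiner group $A_6$. For that group, Section \ref{secval} constructs a rational surface of twists from an explicit sextic polynomial. Section \ref{seccrit} contains the main result and the counterexample in $\PP^3$. The Hasse principle is proved in Section \ref{sechasse}.

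\subsection{Notation and conventions}
We write $p\geq 0$ for the characteristic of $k$, $\Gamma_k$ for $\Gal(\kb/k)$, and $\zeta_n$ for a primitive $n$-th root of unity. \emph{Stable} means stable under $\Gamma_k$. We use twisting in Galois cohomology as in \cite[I.5]{Se}. For a commutative $k$-algebra $E$ of dimension $3$, we put $T_E=(E\otimes\kb)^*/\kb^*$, and $\Br(E/k)$ is the kernel of $\Br(k)\to\Br(E)$. By Hilbert's Theorem 90, $\HH^1(k,T_E)=\Br(E/k)$. If $E$ is not a field, then it has a $k$-algebra homomorphism to $k$, and $\Br(E/k)=0$.

A \emph{pair} $(B,G)$ is a Brauer-Severi surface $B$ over $k$ with a finite stable subgroup $G$ of $\Aut(\overline B)\cong\PGL_3(\kb)$. We put
$$\Sigma(B,G)=\{[B_\xi]:\xi\in\HH^1(k,G)\}\subseteq\Br(k)[3].$$
This set does not change when the pair is twisted by a cocycle with values in $G$, and it contains $\Sigma(B,H)$ for every stable subgroup $H$ of $G$. For a plane curve, $\im\Sigma=\Sigma(\PP^2,G)$. Our proofs apply to any pair $(\PP^2,G)$. For such a pair, $\widehat G$ is the preimage of $G$ in $\GL_3(\kb)$. We choose signs so that $[B_\xi]=\delta(\xi)$, where $\delta$ is the connecting map of $1\to\kb^*\to\widehat G\to G\to1$.

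A \emph{triangle} $\Delta$ is a set of three non-collinear points. If $p\ne3$, then $Z_\Delta$ is the group generated by $\diag(1,\zeta_3,\zeta_3^2)$ in coordinates adapted to $\Delta$. If $\Delta$ is stable, then $E_\Delta$ is the \'etale algebra of its vertices.

\section{The image of $\Sigma$ over an arbitrary field}\label{secfield}

In this section $G$ is a finite stable subgroup of $\PGL_3(\kb)$.

\begin{defn}
We call $G$ \emph{linear} if $\widehat G\to G$ has a $\Gamma_k$-equivariant homomorphic section; equivalently, if there is an equivariant retraction $\widehat G\to\kb^*$. For $p\ne3$, a \emph{Heisenberg subgroup} is a subgroup generated by the classes of two matrices $x,y$ with $xy=\zeta_3yx$. A group containing one is of \emph{Heisenberg type}.
\end{defn}

We recall some classical facts. A Heisenberg subgroup $V\cong\F_3^2$ is conjugate to the group displayed in the introduction. It is its own centralizer in $\PGL_3$. Its preimage $\widetilde V$ in $\SL_3(\kb)$ is non-abelian of order $27$ and exponent $3$, and the commutator is a symplectic form $V\times V\to\mu_3$. The group $V$ preserves exactly four triangles $\Delta$, and the groups $Z_\Delta$ are its four subgroups of order $3$.

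\begin{lem}\label{lift}
If $G$ has neither a Heisenberg subgroup nor a quotient of order $3$, then $G$ has a unique lift to $\SL_3(\kb)$. In particular, $G$ is linear.
\end{lem}

\begin{proof}
Two lifts differ by a homomorphism to $\mu_3(\kb)$. So a lift is unique, and hence equivariant. If $p=3$, then $\det:G\to\kb^*/\kb^{*3}$ is trivial, and each element has a unique representative in $\SL_3(\kb)$.

Let $p\neq3$, and let $\widetilde P\subset\SL_3(\kb)$ be the preimage of a Sylow $3$-subgroup $P$. If $\widetilde P$ were not abelian, it would be irreducible with centre $\mu_3$. A non-central element of its second centre, and an element not commuting with it, would give a Heisenberg subgroup. So $\widetilde P$ has a common eigenvector, and $P$ lifts to $\GL_3(\kb)$. The class of $\widehat G$ in $\HH^2(G,\kb^*)$ is killed by $3$ and vanishes on $P$, so $G$ lifts too. Every character of $G$ is a cube, so we can make the determinant trivial.
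\end{proof}

Suppose that $G$ has an abelian normal subgroup $A$ of index $3$ and of order prime to $3$. Then $A$ is stable, and its lift $A_1\subset\SL_3(\kb)$ is stable and normal in $\widehat G$. The quotient $\widehat G/A_1$ is a commutative extension of $G/A$ by $\kb^*$. Its three fibres, each completed by a zero, are lines whose direct sum is a commutative $\kb$-algebra with a semilinear action of $\Gamma_k$. This algebra descends to a $k$-algebra $E_G$ of dimension $3$, and $G/A\subset T_{E_G}$.

\begin{defn}\label{cubic}
We say that $G$ is of \emph{cubic type}, with field $E$, in the following cases.
\begin{enumerate}
\item[(a)] $3$ divides $|G|$, and $G\subset T_E$ for a cubic field $E\subset M_3(k)$.
\item[(b)] $G$ has a subgroup $A$ as above, and $E=E_G$ is a field.
\end{enumerate}
If $p=3$, we allow $E/k$ to be inseparable.
\end{defn}

\begin{thm}\label{types}
Let $k$ be any field. Exactly one of the following holds.
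\begin{enumerate}
\item $G$ is linear. Then $\im\Sigma=0$.
\item $G$ is of cubic type, with field $E$. Then $\im\Sigma=\Br(E/k)$.
\item $G$ is of Heisenberg type.
\end{enumerate}
\end{thm}

We need a lemma and the classification of finite collineation groups.

\begin{lem}\label{torus}
Let $E/k$ be a cubic field, and let $M\subset T_E$ be a finite stable subgroup of order divisible by $3$. Then $\delta:\HH^1(k,M)\to\Br(E/k)$ is onto, and $M$ does not lift equivariantly to $(E\otimes\kb)^*$.
\end{lem}

\begin{proof}
Since $\delta$ commutes with corestriction, we may replace $k$ by a separable extension of degree prime to $3$. So we assume that $\Gamma_k$ acts on $M$ through a $3$-group, and that $\zeta_3\in k$ if $p\ne3$. Then $\Gamma_k$ fixes an element $g\in M$ of order $3$. It is represented by some $x\in E^*\setminus k^*$ with $x^3=a\in k$. As $E=k(x)$, the element $a$ is not a cube in $k$. Thus $g$ has no lift of order $3$ in $E^*$.

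For $\chi\in\HH^1(k,\langle g\rangle)=\HH^1(k,\Z/3\Z)$, the class $\delta(\chi)$ is, up to sign, that of the cyclic algebra $(\chi,a)$. Every class split by $k(\sqrt[3]{a})$ has this form. This is Kummer theory if $p\neq3$, and the theory of $p$-algebras if $p=3$; see \cite[\S4.7 and \S9.1]{GS}.
\end{proof}

\begin{thm}[Blichfeldt, Mitchell, Hartley; see \cite{MBD,Mi,Ha,Bl}]\label{class}
A finite irreducible subgroup of $\PGL_3$ over an algebraically closed field of characteristic $p$ either preserves a triangle or is in the following list, where $q$ is a power of $p$.
\begin{enumerate}
\item[(i)] For $p\neq 3$, a Hessian group of order $36$, $72$ or $216$. Its largest normal $3$-subgroup is a Heisenberg subgroup.
\item[(ii)] A group isomorphic to $A_5$ or $\PSL_2(7)$, or to $\PSL_2(q)$ or $\PGL_2(q)$ with $q\geq5$.
\item[(iii)] A group isomorphic to $A_6$ or, for $p=5$, to $M_{10}$ or $A_7$.
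\item[(iv)] A conjugate of $\PSL_3(q)$, $\PGL_3(q)$, $\PSU_3(q)$ or $\PGU_3(q)$.
\end{enumerate}
\end{thm}

In (iv), put $n=q-1$ for the first two groups and $n=q+1$ for the unitary ones. If $3\mid n$, these groups are of Heisenberg type. Otherwise they are simple and lift to $\SL_3$. Hence a group in the list which is not of Heisenberg type has no quotient of order $3$.

If an absolutely irreducible $G$ preserves a triangle, then it is transitive on the vertices. The subgroup $A$ fixing all three is non-trivial, since $|G|\geq9$, and its order is prime to $p$. The vertices are the eigenlines of $A$, so they are defined over $\kb$.

\begin{proof}[Proof of Theorem \ref{types}]
A linear group has $\delta=0$. A group of Heisenberg type is neither linear nor of cubic type.

Let $G$ be of cubic type. In case (a), Lemma \ref{torus} shows that $G$ is not linear and that $\im\Sigma=\Br(E/k)$. In case (b), $\delta$ factors through $\HH^1(k,G/A)$, whose image is $\Br(E/k)$ by the same lemma. The obstruction to lifting $y\in\HH^1(k,G/A)$ to $\HH^1(k,G)$ lies in $\HH^2(k,A_y)$. It is killed by $|A|$, and also by $3$, because $y$ becomes trivial over an extension of degree $1$ or $3$. So it vanishes, and $\im\Sigma=\Br(E/k)$. Suppose that $r:\widehat G\to\kb^*$ is an equivariant retraction. Choose $j\equiv1\bmod3$ divisible by $|A|$. Then $r^j\det^{(1-j)/3}$ is an equivariant retraction trivial on $A_1$, which contradicts Lemma \ref{torus} for $G/A$.

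It remains to show that $G$ is linear if it is of neither cubic nor Heisenberg type. The span of $\widehat G$ is $R\otimes\kb$ for a subalgebra $R\subseteq M_3(k)$. If the $R$-module $k^3$ is reducible, it has a submodule or a quotient of dimension $1$, which gives a retraction. Otherwise, by the double centralizer theorem, $R$ is a cubic field or $M_3(k)$. If $R$ is a cubic field, then $3\nmid|G|$ and Lemma \ref{lift} applies.

Let $R=M_3(k)$. By Lemma \ref{lift} we may assume that $G$ has a quotient of order $3$. Then $G$ preserves a triangle $\Delta$. Let $A$ be the subgroup fixing its vertices, and let $\tau\in G$ permute them cyclically. If $3$ divided $|A|$, then $\tau$ would centralize an element of order $3$ of $A$. That element would generate $Z_\Delta$, and $\langle Z_\Delta,\tau\rangle$ would be a Heisenberg subgroup. So $3\nmid|A|$, and the existence of a quotient of order $3$ forces $|G/A|=3$. Since $E_G$ is not a field, there is a homomorphism $E_G\to k$, and $\widehat G\to(E_G\otimes\kb)^*\to\kb^*$ is a retraction.
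\end{proof}

\section{Automorphism groups containing a Heisenberg subgroup}\label{secheis}

In this section $p\neq3$, and $G$ is of Heisenberg type.

\begin{defn}
A pair $(B,G)$ is \emph{triangular} if $G$ is of Heisenberg type and preserves a stable triangle. It is \emph{Hessian} if $G$ has a stable normal Heisenberg subgroup. It is \emph{exceptional} if $G\cong A_6$, $p\in\{0,5\}$ and $\zeta_3\notin k$.
\end{defn}

\begin{lem}\label{cases}
The pair $(B,G)$ is triangular or Hessian, or else $G$ is in case {\rm(iii)} of Theorem \ref{class}, or in case {\rm(iv)} with $3\mid n$.
\end{lem}

\begin{proof}
Let $V\subseteq G$ be a Heisenberg subgroup. It is irreducible, hence so is $G$. If $G$ preserves exactly one triangle, that triangle is stable. If it preserves several, they are among the four triangles of $V$, and their groups $Z_\Delta$ generate $V$. So $V$ is normal and stable. Case (i) is Hessian, and the groups in (ii) have cyclic Sylow $3$-subgroups.
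\end{proof}

\subsection{Triangular pairs}
Let $(B,G)$ be triangular, with triangle $\Delta$. Let $T$ be the torus fixing the vertices, $A=G\cap T$, and $Q=G/A\subseteq S_3$. Then $Q$ contains a $3$-cycle $\tau$, and $A$ contains $Z_\Delta=T^\tau$. So $A'=(1-\tau)A$ has index $3$ in $A$. It is stable and normal in $G$. Let $W$ be the preimage of $\langle\tau\rangle$ in $G/A'$. Every element of $G$ above $\tau$ has order $3$, so $W\cong\F_3^2$.

For $y\in\HH^1(k,Q)$, let $E_y$ be the \'etale algebra of the set of vertices twisted by $y$.

\begin{prop}\label{triangle}
If $y\in\HH^1(k,Q)$ lifts to $\HH^1(k,G/A')$, then it lifts to $\HH^1(k,G)$, and $\Br(E_y/k)\subseteq\Sigma(B,G)$.
\end{prop}

\begin{proof}
Let $T'$ and $T''$ be the twists by $y$ of $T/A'$ and $T/A$. We claim that $\HH^1(k,T')\to\HH^1(k,T'')$ is zero.

The two character lattices are non-zero ideals in the hexagonal lattice $\Z[\zeta_3]$. Here $\tau$ acts as $\zeta_3$, a transposition acts as a reflection, and $\Gamma_k$ acts through its permutation of the vertices. A hexagonal lattice preserved by a reflection has a basis permuted by that reflection. So $T''$ is quasi-trivial as soon as a vertex is rational, and $\HH^1(k,T'')$ is killed by $3$. To prove the claim we may therefore make a quadratic extension, and assume that $\Gamma_k$ acts through $\langle\tau\rangle$. Since $\Z[\zeta_3]$ is principal, $T'\cong T_{E_y}$ compatibly with $\tau$. The kernel of $T'\to T''$ is the group of order $3$ fixed by $\tau$, so this isogeny identifies with $1-\tau:T_{E_y}\to T_{E_y}$. The map $x\mapsto x/\tau(x)$ factors it through $(E_y\otimes\kb)^*$. Hilbert's Theorem 90 proves the claim.

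Let $U\subset B$ be the complement of the sides of $\Delta$. It is a $T$-torsor on which $G$ acts. If $\eta$ lifts $y$ to $G/A'$, then the $T''$-torsor $(U/A)_y$ is induced from the $T'$-torsor $(U/A')_\eta$. By the claim it has a $k$-point. Lift this point to $x\in U(\kb)$. For each $\sigma\in\Gamma_k$ there is a unique $\xi_\sigma\in G$ above $y_\sigma$ with $\xi_\sigma\sigma(x)=x$. By uniqueness, $\xi$ is a cocycle.

After twisting by $\xi$, the surface has a rational point, the torus is $T_{E_y}$, and $Z_\Delta$ is a stable subgroup. Lemma \ref{torus} gives the last assertion if $E_y$ is a field. Otherwise $\Br(E_y/k)=0=[B_\xi]$.
\end{proof}

\subsection{Linear and unitary groups over finite fields}

\begin{prop}\label{lie}
Let $G\subset\PGL_3(\kb)$ be a stable group in case {\rm(iv)}, with $3\mid n$. There is $a\in k^*$ with the following property. If $a$ is a norm from a cubic \'etale algebra $E$, then some twist of $(\PP^2,G)$ has a stable subgroup giving a triangular pair with $E_\Delta\cong E$.
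\end{prop}

\begin{proof}
Let $L_0\subset L_1$ be $\PSL_3(q)\subset\PGL_3(q)$, or $\PSU_3(q)\subset\PGU_3(q)$ for the form $X^{q+1}+Y^{q+1}+Z^{q+1}$. Taking representatives in $\GL_3(q)$ or $\operatorname{GU}_3(q)$, the map $\lambda=\det^{n/3}:L_1\to\mu_3$ is an equivariant surjection with kernel $L_0$.

The group $L_0$ contains the standard Heisenberg subgroup and the transposition $[Y:X:Z]$, which inverts it. So the scheme-theoretic centralizer of $L_0$ is trivial. Hence $G=hL_ih^{-1}$ with $h\in\PGL_3(\kb)$ and $i\in\{0,1\}$. Let $\Phi$ be the Frobenius endomorphism of $\PGL_3$ with fixed group $L_1$. If $g$ normalizes $L_i$, then $g^{-1}\Phi(g)$ centralizes $L_i$, so $g\in L_1$. Thus $(\PP^2,G)$ is obtained from $(\PP^2,L_i)$ by twisting with the cocycle $c_\sigma=h^{-1}\sigma(h)\in L_1$. Any other cocycle in $L_1$ with the same image in $\HH^1(k,\mu_3)=k^*/k^{*3}$ gives a twist of $(\PP^2,G)$. Let $a^{-1}$ represent this image.

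Suppose that $a=N_{E/k}(w)$. Let $s_1,s_2,s_3:E\to\kb$ be the three homomorphisms, choose $\theta_j$ with $\theta_j^n=s_j(w)$, and let $e_1,e_2,e_3$ be a basis of $E$. For the matrix $M=(\theta_js_j(e_l))_{j,l}$, the cocycle $M\sigma(M)^{-1}$ consists of monomial matrices with entries in $\mu_n$. It takes values in $L_1$, and its image under $\lambda$ is $\theta/\sigma(\theta)$, where $\theta=(\theta_1\theta_2\theta_3)^{n/3}$ is a cube root of $a$. After twisting by it, the monomial subgroup of $L_i$ is as required.
\end{proof}

\subsection{The groups $A_6$, $M_{10}$ and $A_7$}
Let $G$ be in case (iii). Its Sylow $3$-subgroups have order $9$, so they are Heisenberg subgroups. Let $\varepsilon:\Gamma_k\to\Out(G)$ be the outer Galois action. As $G$ has trivial centre, a cocycle with values in $G$ is the same as a continuous homomorphism $\Gamma_k\to\Aut(G)$ lifting $\varepsilon$, namely the twisted action.

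Recall from \cite{Atlas} that $A_6=\PSL_2(9)$ and $\Aut(A_6)=\Aut(S_6)=\Aut(M_{10})=\operatorname{P\Gamma L}_2(9)$. The three subgroups of order $2$ of $\Out(A_6)\cong(\Z/2\Z)^2$ correspond to $S_6$, $\PGL_2(9)$ and $M_{10}$. There is no involution in $M_{10}\setminus A_6$.

\begin{lem}\label{outer}
Let $G\cong A_6$ and $\sigma\in\Gamma_k$. Then $\varepsilon(\sigma)\in M_{10}/A_6$ if and only if $\sigma$ fixes $\zeta_3$. If $p\neq5$, then $\varepsilon(\sigma)\in\PGL_2(9)/A_6$ if and only if $\sigma$ fixes $\zeta_5+\zeta_5^{-1}$.
\end{lem}

\begin{proof}
Let $V=\F_9$ be the Sylow subgroup of translations. Up to an inner automorphism, $\sigma$ is the element $x\mapsto cx^{3^j}$ of $\operatorname{P\Gamma L}_2(9)$, for some $c$ and $j$. Its determinant on $V$ is $(-1)^jc^4$, which is $1$ exactly when the element lies in $M_{10}$. By the commutator form, this determinant is also the action of $\sigma$ on $\mu_3$.

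An element of order $5$ is conjugate to its inverse. So its lift of order $5$ to $\SL_3(\kb)$ has eigenvalues $1,\zeta,\zeta^{-1}$, with $\zeta$ of order $5$. The trace therefore separates the two classes of such elements. The automorphisms preserving both classes are those in $\PGL_2(9)$.
\end{proof}

\begin{prop}\label{sylow}
Let $k$ be finitely generated. If $G$ is in case {\rm(iii)} and the pair is not exceptional, then some twist of it has a stable Sylow $3$-subgroup.
\end{prop}

\begin{proof}
We must lift $\varepsilon$ to the normalizer $\mathcal N$ of a Sylow $3$-subgroup in $\Aut(G)$. By the Frattini argument, $\mathcal N$ maps onto $\Out(G)$. For $A_7$ and $M_{10}$, the group $\Out(G)$ has order $2$. It lifts to $\mathcal N$ through a transposition and through $x\mapsto x^3$, respectively.

Let $G\cong A_6$. If $p\notin\{0,5\}$, then $\varepsilon$ factors through $\Gal(k\overline{\F}_p/k)\cong\widehat\Z$ by Lemma \ref{outer}, so it lifts. Otherwise $\zeta_3\in k$, and $\varepsilon$ is a quadratic character with values in $M_{10}/A_6$. It lifts to $\Z/4\Z$: for $p=0$ use $k(\zeta_5)$, and for $p=5$ use Kummer theory. Finally, $x\mapsto cx^3$ with $c$ a non-square is an element of order $4$ of $\mathcal N$ lying in $M_{10}\setminus A_6$.
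\end{proof}

\begin{rem}\label{real}
If $k\subset\mathbb R$ and $G\cong A_6$, as for the Wiman sextic over $\Q$, then no twist has a stable Sylow $3$-subgroup. Indeed, complex conjugation acts as an involution in $\PGL_2(9)\setminus A_6$, and such an involution fixes no point of $\PP^1(\F_9)$. So the exceptional pairs need another construction.
\end{rem}

\section{An explicit family of twists for the Valentiner group}\label{secval}

We construct a cover with group $\Aut(A_6)$ and twist its quotient by $A_6$. This way of solving embedding problems is the idea behind Matzat's GAR-realizations \cite[Chapter IV]{MM}.

Let $\Lambda\cong(\Z/2\Z)^2$ be the group acting on $\PP^1\times\PP^1$ generated by
$$\iota_\pm:(u,z)\longmapsto\Big(-u,\ \pm\frac1{2z}\Big).$$
We put
$$m=\frac{u-1}4,\qquad t=1+\frac{2(1+u)z^2-1}{u^2},\qquad P(x)=(x^2+2m)^3-t\,(x^3+3mx+m)^2.$$

\begin{prop}\label{family}
Over $\Q$ and over $\F_5$, there is an \'etale $\Aut(A_6)$-torsor over a dense open subset of $(\PP^1\times\PP^1)/\Lambda$ with the following properties. Its quotient by $A_6$ is open in $\PP^1\times\PP^1$, and its quotient by a subgroup $A_5$ is the cover $P(x)=0$. Under the resulting isomorphism $\Lambda\cong\Out(A_6)$, the element $\iota_+$ corresponds to $\PGL_2(9)$, and $\iota_-$ to $M_{10}$.
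\end{prop}

\begin{proof}
We first work over $F=\Q(u,t)$. Let $N$ be the splitting field of $P$.

\emph{Step 1: the Galois group is $S_6$.} Put $f=x^2+2m$ and $g=x^3+3mx+m$. Then
\begin{equation}\label{identities}
f^3-g^2=-m(2x^3-3mx^2+6mx+m-8m^2),\qquad 3f'g-2fg'=6m(x-2m).
\end{equation}
The value of $f^3/g^2$ at $x=2m$ is $t_0=1-u^{-2}$. So the cover $t=f^3/g^2$ of the $t$-line has the following ramification, and no other:
$$\begin{array}{c|cccc}
t&0&1&\infty&t_0\\ \hline
\text{type}&(3,3)&(3,1,1,1)&(2,2,2)&(2,1,1,1,1)
\end{array}$$
The $3$-cycle excludes blocks of size $2$ for the geometric monodromy group. Blocks of size $3$ would give a connected double cover of the line ramified at most at $\infty$, which is impossible. The group is thus primitive and contains a transposition, so it is $S_6$.

\emph{Step 2: the discriminant.} The quadratic subfield of $N$ ramifies only at $t_0$ and $\infty$. So it is generated by a square root of $\gamma(1-t/t_0)$, with $\gamma\in\Q(u)^*$. At $t=0$, the completed sextic algebra is a pure cubic extension of $\Q(u,\sqrt{-2m})((t))$. A pure cubic has discriminant $-3$ modulo squares, whose norm is a square. So $\gamma=-2m=(1-u)/2$ modulo squares. With $s=u^2(t-t_0)$, the discriminant of $P$ is therefore $s/(2(1+u))=z^2$ modulo $F^{*2}$. Hence $N^{A_6}=\Q(u,z)$.

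\emph{Step 3: the outer automorphism.} Consider the second cover of degree $6$ inside $N$, defined by a transitive subgroup $S_5$. The outer automorphism of $S_6$ exchanges the first two types in the table, and also the last two. Let $t'$ be the coordinate given by $(t'-t_0)(t-t_0)=t_0(t_0-1)$. It exchanges $0$ with $1$ and $\infty$ with $t_0$. With respect to $t'$, the second cover has the same ramification table as the first. In particular it has genus $0$.

Over $\overline{\Q(u)}$, place its triple point above $t'=1$ at $x=\infty$. Then $t'=f_1^3/g_1^2$ with $f_1,g_1$ monic and $\deg(f_1^3-g_1^2)=3$. After a translation $f_1=x^2+2\alpha$ with $\alpha\ne0$, and then $g_1=x^3+3\alpha x+\beta$ with $\beta\neq0$. After scaling $x$ we have $\alpha=\beta$. So the second cover is the member of our family with parameter $u'=4\alpha+1$. Its fourth branch point is $t_0$, so $u'=\pm u$. The covers have no automorphisms, so this isomorphism is defined over $\Q(u)$.

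The two covers have the same discriminant. With $s'=u^2(t'-t_0)$ we have $ss'=1-u^2$, so $(1+u)(1+u')(1-u^2)$ is a square. This forces $u'=-u$.

It follows that the involution $\iota:(u,t)\mapsto(-u,t')$ of $F$ extends to $N$, and that an extension acts on $S_6$ by an outer automorphism. Comparing orders gives $\Gal(N/F^\iota)=\Aut(S_6)=\Aut(A_6)$. Since $\iota(z^2)=1/(4z^2)$, the extensions of $\iota$ to $\Q(u,z)$ are $\iota_\pm$.

\emph{Step 4: the cosets.} The subgroup $S_6$ corresponds to $z\mapsto-z$. On the Zariski dense set of complex points with $u\in i\mathbb R$ and $|z|^2=1/2$, complex conjugation agrees with $\iota_+$. Its action on the fibre above a general such point gives an involution of $\Aut(A_6)$ above $\iota_+$. So $\iota_+$ does not correspond to $M_{10}$.

\emph{Step 5: characteristic $5$.} Let $R$ be the localization of $\Z[u,z]$ at the ideal $(5)$. The group $\Lambda$ acts on $R$, and faithfully on its residue field. By \eqref{identities}, $P$ stays separable of degree $6$ modulo $5$. So the normalization of $R$ in $N$ is an $\Aut(A_6)$-torsor over $R^\Lambda$, and we reduce it modulo $5$.
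\end{proof}

\begin{cor}\label{rational}
Let $(\PP^2,G)$ be exceptional, and let $Y$ be the twist of $\PP^1\times\PP^1$ by $\varepsilon:\Gamma_k\to\Lambda$. Then $Y\cong\PP^1_k\times\PP^1_k$. Every $k$-point $(u,z)$ of a dense open subset $Y_0$ defines a class in $\HH^1(k,G)$. Over a field where the Galois action on $G$ is trivial, this class is the homomorphism to $A_6$ given by the roots of $P$.
\end{cor}

\begin{proof}
The fibre of the torsor at a point of $Y_0(k)$ gives a homomorphism $\Gamma_k\to\Aut(A_6)$ lifting $\varepsilon$. This proves the last two assertions.

The twisted $u$-line has the rational point $u=0$. The $z$-line is the conic $X_+^2-X_-^2=2$, where $X_\pm=z\pm1/(2z)$. The element $\iota_\pm$ fixes $X_\pm$ and changes the sign of $X_\mp$. By Lemma \ref{outer}, the twisted conic is
$$aX_+^2+3X_-^2=2$$
for some $a\in k^*$, with $a=5$ if $p=0$. It contains $(\frac12,\frac12)$ if $p=0$, and $(0,2)$ if $p=5$.
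\end{proof}

\section{Smooth plane curves all of whose twists are plane}\label{seccrit}

\begin{thm}\label{criterion}
Let $C$ be a smooth plane curve of degree $d\geq4$ over an infinite finitely generated field $k$, and let $G=\Aut(\overline C)$. The following are equivalent.
\begin{enumerate}
\item Every twist of $C$ over $k$ has a non-singular plane model over $k$.
\item The image of $\Sigma$ is finite.
\item $G$ is linear.
\item $G$ is of neither cubic nor Heisenberg type.
\end{enumerate}
If $G$ is of cubic type, all the twists become plane over one cubic extension of $k$. If $G$ is of Heisenberg type, no finite extension of $k$ makes all of them plane.
\end{thm}

We detect Brauer classes in local fields, by a variant of Cassels' embedding theorem \cite{Ca}.

\begin{lem}\label{embed}
Let $k$ be infinite and finitely generated, let $k_1/k$ be a finite Galois extension, and let $\sigma\in\Gal(k_1/k)$. Let $b_1,\dots,b_r\in\Br(k)$. Then $k$ is a dense subfield of a non-archimedean local field $K$ that splits all the $b_i$, and such that $k_1K/K$ is unramified with Frobenius conjugate to $\sigma$. If $p=0$, we can take $K$ of residue characteristic greater than $3$. If $p>0$, we can ensure that a given $a\in k\setminus k^p$ is not in $K^p$.
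\end{lem}

\begin{proof}
Choose a domain $R$ with fraction field $k$ which is \'etale over $\Z[\frac16][y_1,\dots,y_l]$ or over $\F_p[y_1,\dots,y_l]$. In the second case we can take $y_1=a$. After localizing, $k_1$ extends to an \'etale cover of $R$, and the $b_i$ extend to Azumaya algebras. By the Chebotarev theorem for schemes \cite{Se2}, some closed point $x$ has Frobenius conjugate to $\sigma$. Let $\kappa$ be its residue field, and let $\mathcal O$ be the ring of Witt vectors of $\kappa$ if $p=0$, and $\kappa[[\pi]]$ if $p>0$.

Send the $y_j$ to algebraically independent lifts in $\mathcal O$ of the $y_j(x)$, with $y_1\mapsto y_1(x)+\pi$ if $p>0$. By Hensel's lemma this extends to an injection $R\to\mathcal O$ lifting $R\to\kappa$. The image maps onto $\kappa$ and contains a uniformizer, so it is dense. Since $\Br(\mathcal O)=0$, the fraction field of $\mathcal O$ is as required.
\end{proof}

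\begin{lem}\label{detect}
Let $k$ be dense in a non-archimedean local field $K$.
\begin{enumerate}
\item[(a)] Let $E/k$ be a cubic field such that $E\otimes K$ is an unramified or an inseparable field extension of $K$. Then some element of $\Br(E/k)$ is non-zero over $K$.
\item[(b)] Let $p\neq3$ and $\zeta_3\in K$. If $M$ is a finite $\F_3[\Gamma_k]$-module on which $\Gamma_K$ acts trivially, then $\HH^1(k,M)\to\HH^1(K,M)$ is onto.
\item[(c)] Let the residue characteristic differ from $3$, and let $V$ be a Heisenberg subgroup with $\widetilde V\subset\SL_3(K)$. Then there are surjections $\rho:\Gamma_K\to V$, and all of them have $\delta(\rho)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $E$ be separable. Let $k'$ be the least extension of $k$, of degree at most $2$, over which $E$ becomes cyclic, and let $\chi$ be a character defining $Ek'$. Then $k'\otimes K$ is $K$ or $K^2$. Choose $c\in k'$ which is a uniformizer in one factor and a unit in the other, if there is one. The corestriction of $(\chi,c)$ is as required.

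Let $E=k(\sqrt[3]a)$ with $p=3$. A generator of $\Br(EK/K)\cong\Z/3\Z$ has the form $(\chi_c,a)$, where $\chi_c$ is the Artin-Schreier character of some $c\in K$. This character depends locally constantly on $c$, so we can take $c\in k$.

(b) For $k'=k(M,\zeta_3)$, the algebra $k'\otimes K$ is a product of copies of $K$. By Kummer theory and weak approximation, some class in $\HH^1(k',M)$ has a prescribed image in one factor and is trivial in the others. Take its corestriction.

(c) Surjections exist because $\zeta_3\in K$ and $K^*/K^{*3}\cong\F_3^2$. If $\delta(\rho)=0$, then $\rho$ lifts to a homomorphism $\Gamma_K\to\widetilde V$, which is surjective. But Galois groups of tame extensions of $K$ are metacyclic, and $\widetilde V$ is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Theorem \ref{types} we have (4)$\Leftrightarrow$(3)$\Rightarrow$(1)$\Rightarrow$(2).

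Let $G$ be of cubic type, so that $\im\Sigma=\Br(E/k)$. Given $b_1,\dots,b_r$, Lemma \ref{embed} provides a field $K$ that splits them and satisfies the hypothesis of Lemma \ref{detect}(a). Hence $\Br(E/k)$ has an element different from all the $b_i$, and it is infinite. (See \cite{FKS} for much more general results of this kind.)

Let $G$ be of Heisenberg type. Finitely many Brauer classes have a common finite splitting field, so it suffices to prove the last assertion of the theorem. Purely inseparable extensions are harmless, since $p\neq3$. Let $k_1/k$ be any sufficiently large finite Galois extension, and let $K\supseteq k_1$ be given by Lemma \ref{embed} with $\sigma=1$. We show that some element of $\im\Sigma$ is non-zero over $K$.

Suppose first that the pair is not exceptional. We use Lemma \ref{cases}, Proposition \ref{lie} with $E=k^3$, and Proposition \ref{sylow}. After twisting and passing to a subgroup, we are reduced to a pair $(B,G)$ which is triangular or has $G=V$, a Heisenberg subgroup. This reduction does not depend on $k_1$. So we may assume that $k_1$ splits $B$, and that the preimage of $G$ in $\SL_3$ and the vertices of the triangle are rational over $k_1$.

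If $G=V$, we conclude by Lemma \ref{detect}(b) and (c). In the triangular case, Lemma \ref{detect}(b) gives $\eta\in\HH^1(k,W)$ whose restriction to $K$ is unramified and has non-trivial image in $Q$. For the image $y$ of $\eta$ in $\HH^1(k,Q)$, the algebra $E_y\otimes K$ is the unramified cubic extension. We conclude by Proposition \ref{triangle} and Lemma \ref{detect}(a).

Suppose now that the pair is exceptional. Again the preimage of $G$ in $\SL_3$ is rational over $K$, and the residue characteristic is greater than $3$. Choose $u\in K$ such that $m$ is a uniformizer. The cubic polynomial in \eqref{identities} is then Eisenstein, and it defines a cyclic cubic extension $K'/K$. Let $t=1+e$ with $e\in K^*$ very small, and let $\theta^3=-2m/e$. Since $P=(f^3-g^2)-eg^2$, three roots of $P$ are close to those of the Eisenstein cubic, and they generate $K'$. Moreover,
$$\frac{P(\theta X)}{-2m\theta^3}\longrightarrow X^3-X^6\qquad\text{as }e\to0.$$
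By the lemmas of Hensel and Krasner, the other three roots generate $K(\theta)$.

Choose the class of $e$ modulo cubes so that $K(\theta)$ is a cubic extension different from $K'$. The Galois group of $P$ over $K$ is then a Sylow $3$-subgroup of $A_6$. In particular the discriminant is a square, and $z\in K$. These conditions on $(u,t)$ are open, so $P$ has this Galois group on a non-empty open subset of $Y_0(K)$. By Corollary \ref{rational}, that subset contains a point of $Y_0(k)$. By Lemma \ref{detect}(c), the twist attached to this point has non-zero Brauer class over $K$.
\end{proof}

\subsection{A counterexample for surfaces in $\PP^3$}
The following example uses Wang's observation that $16$ is an eighth power in every completion of $\Q(\sqrt7)$, although it is not one in $\Q(\sqrt7)$. Indeed, each completion contains $\sqrt2$, $\sqrt{-2}$ or $1+i$.

\begin{prop}\label{surface}
Over $k=\Q(\sqrt7)$ there is a smooth octic surface in $\PP^3_k$ whose automorphism group does not lift equivariantly to $\GL_4(\kb)$, although all its twists are surfaces in $\PP^3_k$.
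\end{prop}

\begin{proof}
Let $g\in\GL_4(k)$ be multiplication by $(\sqrt2,1+i)$ on $k(\sqrt2)\times k(i)$. Then $g^8=16$, and $g$ generates a group $G\cong\Z/8\Z$ in $\PGL_4(k)$ which does not lift. For $\chi\in\HH^1(k,G)$, the class $\delta(\chi)=\pm(\chi,16)$ is everywhere locally trivial, hence trivial.

It remains to find a smooth surface with automorphism group $G$ among the octic forms with $F\circ g=16F$. Automorphisms of such surfaces are projective transformations \cite{MaMo}, and the order of the group is upper semicontinuous. So the condition is open, and one example over $\mathbb C$ suffices. In coordinates where $g=\sqrt2\diag(1,-1,\zeta_8,\zeta_8^{-1})$, take
$$F_e=x_1^8+x_2^8+x_3^8+x_4^8+e\,(x_1^6x_2^2+x_1^6x_3x_4+x_1^3x_2x_3^4).$$
The monomials with all exponents at most $6$ span an invariant complement to the tangent space of the orbit of the Fermat form. By Luna's slice theorem \cite{Lu}, for small $e\neq0$ the stabilizer of $F_e$ lies in the stabilizer $\mu_8^4\rtimes S_4$ of that form. It must fix each of the three added monomials. Modulo scalars it therefore consists of the matrices $\diag(1,\zeta^4,\zeta,\zeta^{-1})$ with $\zeta\in\mu_8$, and these form $G$.
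\end{proof}

\section{A Hasse principle for the image of $\Sigma$}\label{sechasse}

In this section $k$ is a global field. For a pair $(B,G)$, let $S(B,G)$ be the set of places $v$ such that $[B_\xi]\neq0$ for some $\xi\in\HH^1(k_v,G)$. These places are non-archimedean. Clearly
$$\Sigma(B,G)\subseteq\{b\in\Br(k)[3]:\ b_v=0\text{ for all }v\notin S(B,G)\}.$$
We call the pair \emph{complete} if equality holds.

\begin{thm}\label{hasse}
Let $C$ be a smooth plane curve of degree $d\geq 4$ over a global field $k$, and let $G=\Aut(\overline C)$. If $G\cong A_6$ and $p\in\{0,5\}$, assume that $\zeta_3\in k$. Then $(\PP^2,G)$ is complete. In particular, $\im\Sigma$ is a subgroup of $\Br(k)$, and a Brauer-Severi surface over $k$ contains a twist of $C$ if and only if it contains one over every completion of $k$.
\end{thm}

A finite $\Gamma_k$-group $H$ has \emph{approximation} if $\HH^1(k,H)\to\prod_{v\in I}\HH^1(k_v,H)$ is onto for every finite set of places $I$. This property is invariant under twisting by cocycles with values in $H$. The next lemma collects standard cases.

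\begin{lem}\label{approx}
The group $H$ has approximation in each of the following cases.
\begin{enumerate}
\item[(a)] $p\neq3$ and $H$ is an $\F_3$-vector space of dimension at most $2$.
\item[(b)] $H$ is a stable subgroup of $\GL_2(\kb)$.
\item[(c)] $p>0$ and $H$ is an $\F_p$-vector space.
\item[(d)] $H$ has a stable normal subgroup $N$ such that $\HH^1(k,H)\to\HH^1(k,H/N)$ is onto, and $H/N$ and all twists of $N$ by cocycles in $H$ have approximation.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Poitou-Tate duality \cite[Chapters VIII and IX]{NSW}, it suffices to show that a class in $\HH^1(k,H^\vee)$ which is trivial at almost all places is trivial, where $H^\vee$ is the Cartier dual. By Chebotarev, such a class is inflated from a subgroup of $\GL_2(\F_3)$, and it vanishes on all its cyclic subgroups. The Sylow $3$-subgroups of $\GL_2(\F_3)$ are cyclic, so the class is zero.

(b) and (c) In both cases $H$ acts freely on a dense open subset $U$ of an affine space, by affine maps, and $U/H$ is $k$-rational. In (b), the field of invariants is generated by one homogeneous element over $k(\PP^1/H)$, and L\"uroth's theorem applies. In (c), $U$ is the vector group with $U(\kb)=H\otimes_{\F_p}\kb$, the action is by translations, and the Artin-Schreier map identifies $U/H$ with $U$. By Hilbert's Theorem 90, every $H$-torsor over $k_v$ is a fibre of $U\to U/H$. The class of the fibre is locally constant on $(U/H)(k_v)$, and $U/H$ satisfies weak approximation.

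(d) Approximate the images in $H/N$, lift the result to $H$, and twist by the lift. The local classes then come from the twist of $N$.
\end{proof}

In the next three propositions $p\ne3$. In their proofs, $b\in\Br(k)[3]$ is a class whose finite set $I$ of ramified places is contained in $S(B,G)$. For each $v\in I$ we fix $\xi_v\in\HH^1(k_v,G)$ with $[B_{\xi_v}]\neq0$. We must show that $b\in\Sigma(B,G)$.

\begin{prop}\label{ctriangle}
Triangular pairs are complete.
\end{prop}

\begin{proof}
We first check that $G/A'$ has approximation. If $G/A'=W$, this is Lemma \ref{approx}(a). Otherwise $G/A'$ has order $18$, and its commutator subgroup permutes its involutions simply transitively. After twisting, one involution is fixed by $\Gamma_k$. The quotient map by $W$ then splits, and parts (a), (b) and (d) of the lemma apply.

So there is $y\in\HH^1(k,Q)$ which lifts to $G/A'$ and agrees with the image of $\xi_v$ for all $v\in I$. For these $v$ the algebra $E_y\otimes k_v$ is a field, since $B_{\xi_v}$ has no rational point. Hence $b\in\Br(E_y/k)$, and Proposition \ref{triangle} applies.
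\end{proof}

The next proof uses an auxiliary prime, a device familiar from the period-index problem for curves of genus one; compare \cite{CS}.

\begin{prop}\label{cheis}
If $V$ is a stable Heisenberg subgroup, then $(\PP^2,V)$ is complete.
\end{prop}

\begin{proof}
If the $\Gamma_k$-module $V$ is reducible, the pair is triangular. So assume that it is irreducible. The commutator form identifies $V$ with its Cartier dual.

By Zarhin's formula \cite{Za}, $\delta(x+x')-\delta(x)-\delta(x')=\pm\,x\cup x'$. By local duality, $\delta:\HH^1(k_v,V)\to\Br(k_v)[3]\cong\F_3$ is therefore the sum of a non-degenerate quadratic form and a linear form. The dimension of $\HH^1(k_v,V)$ is even, by the Euler characteristic formula. For $v\in I$ it is positive, so $\delta$ is onto. Choose $x_v$ with $\delta(x_v)=b_v$.

Let $J\supseteq I$ be a non-empty finite set containing the archimedean places, the places above $3$, and those where $\widetilde V$ is ramified. Put $x_v=0$ for $v\in J\setminus I$. We look for a global class with these components which is ramified at no more than one place outside $J$.

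Let $\mathcal H\subset\HH^1(k,V)$ be the finite group of classes unramified outside $J$. Define a linear form $\varphi:\mathcal H\to\F_3$ by $\varphi(h)=\sum_{v\in J}\operatorname{inv}_v(x_v\cup h)$. Let $L=k(V)$. An irreducible subgroup of $\GL_2(\F_3)$ has order prime to $3$ or contains $-1$. Hence $\HH^1(\Gal(L/k),V)=0$, and $\mathcal H$ embeds in $\operatorname{Hom}(\Gamma_L,V)$. Fix a non-zero linear form $\ell$ on $V$. For $h\neq0$, the image $h(\Gamma_L)$ is a non-zero submodule, so it is $V$, and $\ell\circ h\neq0$. Thus the homomorphism
$$\Gamma_L\longrightarrow\operatorname{Hom}(\mathcal H,\F_3),\qquad\sigma\longmapsto\big(h\mapsto\ell(h(\sigma))\big)$$
is onto. By Chebotarev there is a place $w\notin J$, split in $L$, with a Frobenius element mapping to $\varphi$. Then $\varphi(h)=0$ whenever $h_w=0$.

By Poitou-Tate duality, this is exactly the condition for the existence of $x\in\HH^1(k,V)$, unramified outside $J\cup\{w\}$, with components $x_v$ for $v\in J$. For $v\notin J\cup\{w\}$, the class $\delta(x)_v$ is inflated from $\HH^2(\widehat\Z,\mu_3)=0$. So $\delta(x)$ and $b$ agree at all places other than $w$. By the reciprocity law they are equal.
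\end{proof}

Note that a Brauer-Severi surface with a rational involution is trivial. Indeed, an involution of the plane has a distinguished fixed point: the isolated one if $p\neq2$, and the centre of the transvection if $p=2$.

\begin{prop}\label{chess}
A Hessian pair $(B,G)$ is complete if $B=\PP^2$ or if $|G|$ is even.
\end{prop}

\begin{proof}
Let $V$ be the stable normal Heisenberg subgroup. Conjugation embeds $G/V$ in $\SL_2(\F_3)$. If $G=V$, we use Proposition \ref{cheis}. If $|G/V|=3$, then $G$ normalizes exactly one of the four groups $Z_\Delta$, and the pair is triangular.

Otherwise $G/V$ contains $-1$. The elements above $-1$ are nine involutions, permuted simply transitively by $V$. After twisting, one of them, say $s$, is rational, and then $B=\PP^2$. The centralizer $H$ of $s$ in $G$ is stable, and $G=V\rtimes H$.

The group $H$ has approximation. If $p\neq2$, it lies in the centralizer $\GL_2$ of $s$, and Lemma \ref{approx}(b) applies. If $p=2$, it has a normal Sylow $2$-subgroup of index at most $3$. Since $\HH^2(k,N)=0$ for every finite $\F_2[\Gamma_k]$-module $N$, parts (a), (c) and (d) of that lemma apply by induction.

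Choose $\eta\in\HH^1(k,H)$ agreeing with the image of $\xi_v$ for all $v\in I$, and twist by it. The involution $s$ stays rational, so the surface is still $\PP^2$. Each $\xi_v$ now comes from $\HH^1(k_v,V_\eta)$. Hence $I\subseteq S(\PP^2,V_\eta)$, and Proposition \ref{cheis} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hasse}]
If $G$ is linear, then $S(\PP^2,G)$ is empty and there is nothing to prove. Let $G$ be of cubic type. If $E\otimes k_v$ is not a field, a homomorphism $E\to k_v$ shows that $G$ is linear over $k_v$. So $E$ splits every class in $\Br(k)[3]$ ramified only in $S(\PP^2,G)$, and Theorem \ref{types} applies. By Lemma \ref{cases} and Propositions \ref{ctriangle} and \ref{chess}, only the groups of Heisenberg type in cases (iii) and (iv) remain.

In case (iv), let $a$ be as in Proposition \ref{lie}. A non-zero $b\in\Br(k)[3]$ is the class of a division algebra $D$ of degree $3$. The reduced norm of an algebra of odd degree over a global field is onto \cite[Chapter XI]{We}. So $a$ is a norm from a maximal subfield $E$ of $D$. Propositions \ref{lie} and \ref{triangle} give $b\in\Br(E/k)\subseteq\im\Sigma$.

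In case (iii), Proposition \ref{sylow} gives a twist $(B,G)$ with a stable Sylow $3$-subgroup $V$. Its normalizer $N$ in $G$ has even order, so $(B,N)$ is complete. It suffices to show that $S(B,G)\subseteq S(B,N)$. Let $\xi\in\HH^1(k_v,G)$ have $[B_\xi]\neq0$, and let $\Pi\subseteq\Aut(G)$ be the image of $\Gamma_{k_v}$ under the twisted action. We show that $\Pi$ normalizes a Sylow $3$-subgroup of $G$, which means that $\xi$ comes from $N$.

First, $9$ divides $|\Pi|$. Suppose not. As $\Out(G)$ is a $2$-group, over some extension $F/k_v$ of degree prime to $3$ the twisted action is conjugation by a character $\chi:\Gamma_F\to\langle g\rangle$, with $g\in G$ of order $3$. Twisting by $\chi^{-1}$ gives a pair on whose group $\Gamma_F$ acts trivially. It has a rational involution, so its surface is $\PP^2_F$ and $G\subset\PGL_3(F)$. The map $\det:G\to F^*/F^{*3}$ is trivial, so $g$ lifts to $\SL_3(F)$. The lift has order $3$, because $g$ lies in a Heisenberg subgroup. Thus $\delta(\chi)=0$, and $F$ splits $B_\xi$. This is a contradiction.

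So the solvable group $\Pi$ contains a Sylow $3$-subgroup of $G$. For $A_6$ and $M_{10}$, two distinct Sylow $3$-subgroups generate $A_6$, so $\Pi$ contains only one. For $A_7$ we have $p=5$ and $\Pi\subseteq S_7$. The normalizers in $S_7$ of the subgroups of orders $5$ and $7$ have orders $40$ and $42$, so $\Pi$ normalizes no such subgroup. Hence wild inertia acts trivially, and $\Pi$ is metacyclic. In a metacyclic group the Sylow subgroup for the largest prime divisor is normal. That prime must then be $3$, which completes the proof.
\end{proof}

\begin{rem}
For exceptional pairs, Theorem \ref{criterion} shows that $\im\Sigma$ is infinite, and Theorem \ref{hasse} describes the image of $\Sigma$ for the curve over $k(\zeta_3)$. We do not know whether these pairs are complete over $k$. By Remark \ref{real}, the reduction to a Sylow normalizer cannot settle this over $\Q$.
\end{rem}

\end{document}
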